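\documentclass[a4paper,reqno]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\RcHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
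\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\uE}{\underline{\mathcal{E}}}
\newcommand{\Lc}{\Lambda_{\mathrm{con}}}
\newcommand{\Ac}{\mathcal{A}_{\mathrm{con}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Pt}{\textup{(P$_t$)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Spherical twists from a single resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

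\begin{document}

\begin{abstract}
Godinho proved that restriction of scalars from the stable endomorphism algebra of a rigid, periodic generator of a Frobenius exact category is a spherical functor. This paper gives a short proof. The ideal of maps factoring through projectives has an explicit projective resolution. Mapping this resolution into the ideal shows that the twist is an equivalence, and reducing it modulo the ideal computes the cotwist. No Krull--Schmidt or dimension hypothesis is needed, so the applications to crepant contractions follow without reduction to the complete local case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Spherical twists, defined for objects by Seidel and Thomas \cite{ST} and for functors in \cite{AL}, are a basic source of derived autoequivalences. For a flopping curve, Donovan and Wemyss \cite{DW1} built an autoequivalence, the \emph{noncommutative twist}, from the kernel of a surjection onto the contraction algebra. Godinho \cite{G1} showed that this too is a spherical twist, as a consequence of a theorem about Frobenius exact categories. Our purpose is to give a direct proof of that theorem.

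\subsection{Spherical twists induced by Frobenius exact categories}

Let $\cE$ be a Frobenius exact category over a field, with stable category $\uE$ and syzygy functor $\Omega=\Sigma^{-1}$. Suppose that the projective objects form $\add P$, and let $X$ be an object having $P$ as a summand. Write $\Lambda=\End_\cE(X)$, let $I\subseteq\Lambda$ be the ideal of maps factoring through a projective, and put $\Lc=\Lambda/I$. For an integer $t\geq2$, consider the condition
\begin{equation}\tag{P$_t$}
\add_{\uE}\Omega^{t-1}X=\add_{\uE}X
\qquad\text{and}\qquad
\uE(X,\Omega^jX)=0\ \text{ for }0<j<t-1.
\end{equation}

\begin{thmx}[\ref{main}]\label{A}
If $X$ satisfies \Pt, then restriction of scalars $F\colon\D(\Lc)\to\D(\Lambda)$ is spherical. Its twist is $\cT=\RHom_\Lambda(I,-)$ and its cotwist is
\[
\cC=\RHom_{\Lc}(\Tor^\Lambda_t(\Lc,\Lc),-)[-t-1]\cong\Hom_{\Lc}(\uE(X,\Omega^{t-1}X),-)[-t-1].
\]
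If $\cE$ is Hom-finite over a commutative noetherian ring, the same holds for the bounded derived categories of finitely generated modules.
\end{thmx}

This is \cite[5.13]{G1}, whose indexing we follow (the introduction of that paper writes $t$ for the period $t-1$). There it is also assumed that $\cE$ is idempotent complete and Hom-finite over a Cohen--Macaulay local ring of dimension at least $t$, and that $\uE$ is Krull--Schmidt.

The proof uses one complex, a truncated projective resolution of $X$:
\[
0\to\Omega^{t-1}X\to Q_{t-2}\to\dots\to Q_0\to X\to0.
\]
Under $\cE(X,-)$ it gives a projective resolution of $I$. Applying $\Hom_\Lambda(-,I)$ to that resolution amounts to applying $\cE(-,X)$ to the original complex and keeping only the maps that factor through projectives. The result has cohomology $\Lambda$, in degree zero, and it follows quickly that $I$ is tilting. Applying $-\otimes_\Lambda\Lc$ instead kills every term that comes from some $Q_j$, and the remaining term gives the cotwist.

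\subsection{Relatively spherical properties and crepant contractions}

In geometry the hypothesis is usually given in terms of Ext groups, and \cite[5.13]{G1} allows either form. The translation is \cite[4.29]{G1}, which we also reprove, without assuming that the base ring is local or that $\uE$ is Krull--Schmidt.

\begin{thmx}[\ref{periodic}]\label{B}
Let $\cE$ be Hom-finite over a commutative noetherian ring. Then $X$ satisfies \Pt\ if and only if $\Lc$ is perfect over $\Lambda$ and $\Ext^i_\Lambda(\Lc,S)=0$ for all $i\neq0,t$ and all simple $\Lc$-modules $S$.
\end{thmx}

Both theorems therefore apply directly to Cohen--Macaulay modules over a Gorenstein ring which need not be local. In \S\ref{crepant} we deduce the results on crepant contractions in \cite[6.24, 7.19, 7.22]{G1}. The proof of Theorem \ref{A} is contained in \S\ref{rings} and \S\ref{frobenius}, and does not use Theorem \ref{B}.

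\subsection{Connections to the literature}

In \cite[\S5.1]{G1} the twist is factored through the auxiliary algebra $\End_\cE(P\oplus\Omega X)$. Two bimodules are each shown to be tilting, by calculations on both sides, and their derived tensor product is then identified with $I$. This extends the argument of \cite[\S5.3]{DW1}. Theorem \ref{B} is obtained in \cite[\S4]{G1} from a theory of partially minimal resolutions developed for the purpose. We need neither the factorisation nor that theory.

Several ingredients of our proof are known. The resolution \eqref{res} and the formulas of \S\ref{rings} occur in \cite{G1}. Proposition \ref{tilting} follows the method of Hu and Xi \cite{HX}, who construct tilting modules from sequences that remain exact under Hom functors of both variances. The point here is that the ideal $I$, with its own bimodule structure, can be treated in this way in one step. The Tor formula in Proposition \ref{tor} is due to Dugas \cite[3.1]{Du} in the cluster tilting case, and is quoted in \cite{G1}; we include its proof. The Ext condition in Theorem \ref{B}, and its use as a criterion for the twist to be an equivalence, go back to \cite{DW2}.

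There are two recent related approaches. Godinho \cite{G2} uses Serre duality to treat finite-dimensional quotients of Gorenstein orders. Zhang \cite{Z} shows, in characteristic zero, that restriction along a morphism of dg algebras is spherical once its twist is invertible, and constructs spherical functors from truncations of derived quotients that have a normal period. Our argument needs no duality theory, derived quotients or sphericity criteria, since both the twist and the cotwist are seen directly to be equivalences.

\subsection{Conventions}

As in \cite[4.1]{G1}, there is a ground field $k$; rings, bimodules and categories are $k$-linear. Modules are right modules, and $\D(A)$ is the unbounded derived category of $A$. For noetherian $A$ we identify $\Db(\modu A)$ with the complexes in $\D(A)$ whose total cohomology is finitely generated. We write $\add Z$ for the retracts of finite direct sums of copies of $Z$, and $\thick Z$ for the thick subcategory generated by $Z$. A category is \emph{Hom-finite over} a commutative $k$-algebra $R$ if it is $R$-linear with finitely generated Hom modules.

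\section{Twist and cotwist around ring morphisms}\label{rings}

Let $p\colon A\to B$ be a ring morphism. Restriction of scalars $F\colon\D(B)\to\D(A)$ has adjoints $F^{\mathrm L}=-\Lotimes_AB$ and $F^{\mathrm R}=\RHom_A(B,-)$.

\begin{definition}
The \emph{twist} $\cT$ and \emph{cotwist} $\cC$ are defined by functorial triangles on the counit and the unit,
\[
FF^{\mathrm R}\to1\to\cT\to,\qquad\qquad\cC\to1\to F^{\mathrm R}F\to.
\]
For $B$ perfect over $A$, the functor $F$ is \emph{spherical} if $\cT$ and $\cC$ are equivalences \cite{AL}.
\end{definition}

\begin{lemma}\label{twist}
The twist is $\RHom_A(\cone(p)[-1],-)$. For surjective $p$ this is $\RHom_A(\ker p,-)$.
\end{lemma}

\begin{proof}
On a $K$-injective complex $J$ the counit is evaluation at $1$, that is, the map
\[
\Hom_A(p,J)\colon\Hom_A(B,J)\to\Hom_A(A,J)=J.
\]
Its cone is $\Hom_A(\cone(p)[-1],J)$.
\end{proof}

\begin{lemma}\label{cotwist}
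Suppose that $p$ is surjective and that, for some $t>0$, we have $\Tor_i^A(B,B)=0$ for all $i\neq0,t$. Then the cotwist is $\RHom_B(\Tor^A_t(B,B),-)[-t-1]$.
\end{lemma}

\begin{proof}
Let $\varepsilon\colon W\to B$ be a projective resolution of $B$-$A$-bimodules. As $k$ is a field, its terms are projective right $A$-modules. So for a complex $N$ of $B$-modules,
\[
F^{\mathrm R}F(N)=\Hom_A(W,N)=\Hom_B(W\otimes_AB,N).
\]
The unit sends $n$ to $w\mapsto n\varepsilon(w)$. It is therefore $\Hom_B(\mu,N)$, where $\mu\colon W\otimes_AB\to B$ is the bimodule map $w\otimes b\mapsto\varepsilon(w)b$. Hence $\cC=\RHom_B(\cone\mu,-)$. Since $p$ is surjective, $H^0(\mu)$ is an isomorphism. Thus $\cone\mu$ has cohomology only in degree $-t-1$, and is isomorphic to $\Tor_t^A(B,B)[t+1]$ in the derived category of $B$-bimodules.
\end{proof}

\begin{remark}
Both triangles were obtained by applying $\RHom$ to triangles of bimodules. When $B$ is perfect over $A$ these bimodules are perfect on the right, so $\RHom$ out of them is the tensor product with their duals. Our triangles then coincide with those defined by bimodule cones in \cite[\S5]{AL}.
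\end{remark}

\section{Spherical twists induced by Frobenius categories}\label{frobenius}

\subsection{Setup}

\begin{setup}\label{setup}
Let $\cE$ be a Frobenius exact category whose projective objects form $\add P$, let $X=P\oplus X'$, and fix $t\geq2$. Write $\cP(Z,Z')\subseteq\cE(Z,Z')$ for the maps factoring through a projective, so that $\uE=\cE/\cP$ and
\[
\Lambda=\cE(X,X),\qquad I=\cP(X,X),\qquad\Lc=\uE(X,X).
\]
Choose conflations $0\to\Omega^{j+1}X\to Q_j\to\Omega^jX\to0$ for $j\geq0$, with $Q_j$ projective. Put $Y=\Omega^{t-1}X$, and splice these conflations to a complex
\[
G\colon\quad 0\to Y\to Q_{t-2}\to\dots\to Q_0\xrightarrow{q}X\to0,
\]
with $X$ in homological degree $0$ and $Y$ in degree $t$.
\end{setup}

Recall that $\Omega$ is an autoequivalence of $\uE$ \cite[I.2]{Ha}. For $Z\in\add X$ and any $Z'$, the $\Lambda$-module $\cE(X,Z)$ is finitely generated projective, and composition gives natural isomorphisms
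\begin{equation}\label{yoneda}
\cE(Z,Z')\cong\Hom_\Lambda(\cE(X,Z),\cE(X,Z')),\qquad
\cP(Z,X)\cong\Hom_\Lambda(\cE(X,Z),I).
\end{equation}
Indeed, these statements are clear for $Z=X$ and pass to sums and retracts. In the same way, $\uE(X,-)$ is a fully faithful functor from $\add_{\uE}X$ to finitely generated projective $\Lc$-modules.

Every map in $\cP(X,Z')$ is a sum of maps $X\to P\to Z'$, and the identity of $P$ factors through $X$. Hence $\cP(X,Z')=\cE(X,Z')I$, that is,
\begin{equation}\label{reduce}
\cE(X,Z')\otimes_\Lambda\Lc=\uE(X,Z').
\end{equation}

\begin{lemma}\label{sequences}
Under Setup \ref{setup}, the following hold.
\begin{enumerate}
\item If $\uE(X,\Omega^jX)=0$ for $0<j<t-1$, then $G$ induces an exact sequence
\begin{equation}\label{res}
0\to\cE(X,Y)\to\cE(X,Q_{t-2})\to\dots\to\cE(X,Q_0)\to I\to0.
\end{equation}
\item If $X$ satisfies \Pt, then $\add(P\oplus Y)=\add X$ in $\cE$, so \eqref{res} is a resolution of $I$ by finitely generated projectives. Moreover, $G$ induces an exact sequence
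\begin{equation}\label{cores}
0\to\Lambda\to\cE(Q_0,X)\to\dots\to\cE(Q_{t-2},X)\to\cP(Y,X)\to0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
A map out of a projective lifts along a deflation, and a map into an injective extends along an inflation. So for every $j$ there are exact sequences
\begin{gather*}
0\to\cE(X,\Omega^{j+1}X)\to\cE(X,Q_j)\to\cP(X,\Omega^jX)\to0,\\
0\to\cE(\Omega^jX,X)\to\cE(Q_j,X)\to\cP(\Omega^{j+1}X,X)\to0.
\end{gather*}
In (1) we have $\cP(X,\Omega^jX)=\cE(X,\Omega^jX)$ for $0<j<t-1$, so the sequences of the first kind splice to \eqref{res}.

For (2), a retract of $Z$ in $\uE$ is a retract of some $Z\oplus P^m$ in $\cE$, which gives the first assertion. Since $\add_{\uE}X=\add_{\uE}Y$, we have
\begin{equation}\label{symmetry}
\uE(\Omega^jX,X)=0\iff\uE(\Omega^jX,Y)=0\iff\uE(X,\Omega^{t-1-j}X)=0.
\end{equation}
Thus $\cP(\Omega^jX,X)=\cE(\Omega^jX,X)$ for $0<j<t-1$, and the sequences of the second kind splice to \eqref{cores}.
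\end{proof}

By \eqref{symmetry}, the vanishing condition in \Pt\ may equally be written as $\Ext^j_{\uE}(X,X)=0$ for $0<j<t-1$.

\subsection{Tilting}

\begin{prop}\label{tilting}
If $X$ satisfies \Pt, then $-\Lotimes_\Lambda I$ and $\RHom_\Lambda(I,-)$ are mutually inverse autoequivalences of $\D(\Lambda)$.
\end{prop}

\begin{proof}
Apply $\Hom_\Lambda(-,I)$ to the resolution \eqref{res}. By \eqref{yoneda}, and since $\cP(Q_j,X)=\cE(Q_j,X)$, the result is the complex
\[
\cE(Q_0,X)\to\dots\to\cE(Q_{t-2},X)\to\cP(Y,X).
\]
By \eqref{cores} its cohomology is $\Lambda$, in degree zero. An element $f\in\Lambda$ corresponds to the cocycle $fq$, which represents left multiplication by $f$ on $I$. Hence left multiplication is an isomorphism
\begin{equation}\label{unit}
\Lambda\xrightarrow{\ \sim\ }\RHom_\Lambda(I,I).
\end{equation}

Next, $\cE(X,P)=\cP(X,P)$ is a summand of $I=\cP(X,P\oplus X')$. So $\thick I$ contains each $\cE(X,Q_j)$, and then contains $\cE(X,Y)$ by \eqref{res}. As $X\in\add(P\oplus Y)$, it contains $\Lambda$.

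The conclusion is now the usual argument of tilting theory (cf.\ \cite{Ke}). The two functors are adjoint, and both preserve coproducts because $I$ is perfect. So the unit, or the counit, is invertible everywhere once it is invertible at $\Lambda$. The unit at $\Lambda$ is \eqref{unit}. By the triangle identity, the counit is then invertible at $\Lambda\Lotimes_\Lambda I=I$, hence on $\thick I$, and hence at $\Lambda$.
\end{proof}

\subsection{Spherical twist and cotwist}

Regard $U=\uE(X,Y)$ as a $\Lc$-bimodule, with left action given by the ring isomorphism $\Omega^{t-1}\colon\Lc\to\uE(Y,Y)$.

\begin{prop}\label{tor}
If $X$ satisfies \Pt, then $\Tor^\Lambda_i(\Lc,\Lc)=0$ for $i\neq0,t$, and $\Tor^\Lambda_t(\Lc,\Lc)\cong U$ as bimodules. Furthermore, $\Hom_{\Lc}(U,-)$ is an autoequivalence of $\Mod\Lc$.
\end{prop}

\begin{proof}
By Lemma \ref{sequences}, $\cE(X,G)$ is a projective resolution of $\Lc$. By \eqref{reduce}, its tensor product with $\Lc$ is $\uE(X,G)$. This has $\Lc$ in degree $0$, has $U$ in degree $t\geq2$, and vanishes elsewhere. That computes the Tor groups as right modules.

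For the left action, lift $f\in\Lambda$ to a chain endomorphism of $G$. Under $\cE(X,-)$ this lifts left multiplication by $f$ on $\Lc$, and so induces the action of $f$ on Tor. Its component on $Y$ represents $\Omega^{t-1}f$, by the definition of $\Omega$. So the left actions agree.

Finally, $\add_{\uE}Y=\add_{\uE}X$ shows that $U$ is a finitely generated projective generator with $\End_{\Lc}(U)=\uE(Y,Y)$. The left action thus identifies $\Lc$ with $\End_{\Lc}(U)$, and Morita's theorem applies.
\end{proof}

\begin{theorem}\label{main}
Under Setup \ref{setup}, suppose that $X$ satisfies \Pt. Then $F\colon\D(\Lc)\to\D(\Lambda)$ is spherical, with
\[
\cT=\RHom_\Lambda(I,-),\qquad
\cC=\RHom_{\Lc}(\Tor_t^\Lambda(\Lc,\Lc),-)[-t-1]\cong\Hom_{\Lc}(U,-)[-t-1].
\]
If $\cE$ is Hom-finite over a noetherian ring $R$, then $F$ restricts to a spherical functor $\Db(\modu\Lc)\to\Db(\modu\Lambda)$, with twist and cotwist given by the same formulas.
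\end{theorem}

\begin{proof}
By Lemma \ref{sequences}, $\Lc$ is perfect over $\Lambda$. The twist has the stated form by Lemma \ref{twist}, and is an equivalence by Proposition \ref{tilting}. The cotwist has the stated form, and is an equivalence, by Lemma \ref{cotwist} and Proposition \ref{tor}.

For the last assertion, note that $X$ also satisfies \Pt\ in $\cE^{\mathrm{op}}$, since $\uE(\Sigma^jX,X)\cong\uE(X,\Omega^jX)$. So $I$ and $\Lc$ are perfect over $\Lambda$ on both sides. It follows that for $M\in\D(\Lambda)$ the complexes $\cT^{\pm1}M$, $F^{\mathrm L}M$ and $F^{\mathrm R}M$ lie in $\thick M$ when viewed in $\D(R)$. These functors therefore preserve the property that total cohomology is finitely generated over $R$. So do $F$ and the shifted Morita equivalences $\cC^{\pm1}$. Hence the adjunctions, the triangles and the equivalences all restrict.
\end{proof}

\begin{example}
Let $R$ be a complete local hypersurface, and let $X\in\CM R$ have $R$ as a summand and satisfy $\Ext^1_R(X,X)=0$. Since $\Omega^2\cong1$ on the stable category \cite{Ei}, condition \Pt\ holds with $t=3$, and $U\cong\Lc$ as bimodules. Thus $F$ is spherical with cotwist $[-4]$, whatever the dimension of $R$.
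\end{example}

\section{Relatively spherical properties}\label{relative}

In this section we assume Setup \ref{setup}, with $\cE$ Hom-finite over a noetherian ring $R$.

\begin{definition}\label{relsph}
The algebra $\Lc$ is \emph{$t$-relatively spherical} if $\Ext^i_\Lambda(\Lc,S)=0$ for all $i\neq0,t$ and all simple $\Lc$-modules $S$.
\end{definition}

\begin{theorem}\label{periodic}
The object $X$ satisfies \Pt\ if and only if $\Lc$ is perfect over $\Lambda$ and $t$-relatively spherical.
\end{theorem}

\begin{proof}
For any $Z\in\cE$ and any $\Lc$-module $S$, \eqref{reduce} gives
\begin{equation}\label{simples}
\Hom_\Lambda(\cE(X,Z),S)=\Hom_{\Lc}(\uE(X,Z),S),
\end{equation}
which vanishes when $Z$ is projective. If \Pt\ holds, applying this to the finite projective resolution $\cE(X,G)$ shows that $\Lc$ is $t$-relatively spherical. For the converse we may assume that $\Lc\neq0$, and there are three things to check.

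\smallskip
(a) \emph{We have $\uE(X,\Omega^jX)=0$ for $0<j<t-1$.} By induction on $j$, Lemma \ref{sequences}(1) applies with $j+1$ in place of $t$. Dimension shifting and \eqref{simples} then give, for $S$ simple over $\Lc$,
\[
\Hom_{\Lc}(\uE(X,\Omega^jX),S)\cong\Ext_\Lambda^{j+1}(\Lc,S)=0.
\]
A finitely generated module with no simple quotient is zero.

\smallskip
(b) \emph{We have $Y\in\add X$.} Put $Y_0=Y$ and choose conflations
\[
0\to Y_{i+1}\xrightarrow{\iota_i}X_i\to Y_i\to0,\qquad X_i\in\add X,
\]
which remain exact under $\cE(X,-)$. To construct $X_i\to Y_i$, take the sum of a finite set of generators of $\cE(X,Y_i)$ and a deflation from a projective. Splicing these conflations onto $G$ gives an acyclic complex $G'$ with terms in $\add X$, and by (a) and \eqref{res}, $\cE(X,G')$ is a projective resolution of $\Lc$. Since $P$ is injective, $\cE(G',P)$ is acyclic. By \eqref{yoneda}, this says that
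\begin{equation}\label{injective}
\Ext^*_\Lambda(\Lc,\cE(X,P))=0.
\end{equation}

Let $n<\infty$ be the projective dimension of $\Lc$. The functor $\Ext^n_\Lambda(\Lc,-)$ is right exact and nonzero on $\Lambda$. By Nakayama's lemma it is nonzero on the finite length module $\Lambda/\fm\Lambda$ for some maximal ideal $\fm$ of $R$, and so on some simple $\Lambda$-module $S$. By \eqref{injective} and right exactness, $S$ is not a quotient of $\cE(X,P)$. Thus the idempotent of $P$ annihilates $S$. This idempotent generates $I$, so $S$ is a $\Lc$-module, and therefore $n\leq t$.

Consequently the $t$-th syzygy $\cE(X,Y)$ of $\Lc$ is projective, and $\cE(X,\iota_0)$ has a retraction. By \eqref{yoneda}, the retraction is induced by a map $\rho\colon X_0\to Y_1$. Composition with $\rho\iota_0$ fixes every map from $\add X$ to $Y_1$, including the epimorphism $X_1\to Y_1$. So $\rho\iota_0=1$, the conflation splits, and $Y\in\add X$.

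\smallskip
(c) \emph{We have $X\in\add_{\uE}Y$.} If $\uE$ is Krull--Schmidt, this follows from (b), because $X$ and $\Omega^{t-1}X$ have equally many non-isomorphic indecomposable summands. In general we make the same count modulo each maximal ideal $\fm$ of $R$. By (b), $U=\uE(X,Y)$ is finitely generated projective, and $\End_{\Lc}(U)=\uE(Y,Y)\cong\Lc$ as $R$-algebras. So $U/\fm U$ is a projective module over the artinian ring $\Lc/\fm\Lc$, with endomorphism ring isomorphic to $\Lc/\fm\Lc$. It therefore has as many non-isomorphic indecomposable summands as this ring has simple modules, and so it surjects onto each of them. Every simple $\Lc$-module is annihilated by some $\fm$, and is thus a quotient of $U$. Hence $U$ is a generator, which means that $X\in\add_{\uE}Y$.
\end{proof}

\section{Spherical twists induced by crepant contractions}\label{crepant}

\subsection{Setting}

\begin{setup}\label{geometry}
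Let $f\colon\cX\to\cY$ be a crepant projective birational morphism of normal Gorenstein schemes over $k$, with $\mathbf Rf_*\cO_\cX=\cO_\cY$. Here $\cY$ is a quasi-projective variety or the spectrum of a complete local ring, of dimension at least two. Let $\cV$ be a vector bundle with $\cO_\cX$ as a summand which is tilting relative to $\cY$. That is, $\cA=\mathbf Rf_*\mathcal End(\cV)$ is a sheaf, and
\[
\Psi=\mathbf Rf_*\RcHom(\cV,-)\colon\Db(\coh\cX)\to\Db(\coh(\cY,\cA))
\]
is an equivalence.
\end{setup}

We use two facts from \cite[2.5, 2.8, 2.10]{DW2}. First, over an affine open $\Spec R\subseteq\cY$, the sheaf $f_*\cV$ is given by a maximal Cohen--Macaulay module $M$, and $\cA$ by $\Lambda=\End_R(M)$. Second, the ideals $I\subseteq\Lambda$ of maps factoring through projective $R$-modules glue to an ideal sheaf $\cI\subseteq\cA$. Put $\Ac=\cA/\cI$.

The category $\CM R$ is Frobenius and Hom-finite over $R$, its projectives form $\add R$, and $R$ is a summand of $M$. So \S\ref{frobenius} and \S\ref{relative} apply over every affine open, with $P=R$ and $X=M$.

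\subsection{Affine base}

\begin{cor}\label{affine}
Under Setup \ref{geometry}, let $\cY=\Spec R$, and suppose that $\Lc$ is perfect over $\Lambda$ and $t$-relatively spherical. Then $\Psi^{-1}F\colon\Db(\modu\Lc)\to\Db(\coh\cX)$ is spherical. Its twist is $\Psi^{-1}\cT\Psi$ and its cotwist is $\cC$, with $\cT$ and $\cC$ as in Theorem \ref{main}.
\end{cor}

\begin{proof}
By Theorem \ref{periodic}, $M$ satisfies \Pt, so Theorem \ref{main} applies. Composing $F$ with the equivalence $\Psi^{-1}$ conjugates the counit and leaves the unit unchanged.
\end{proof}

\subsection{General base}

Call $\Ac$ \emph{$t$-relatively spherical} if its stalks at closed points are. Ext groups into a simple module do not change on localising or completing at the point that supports it. So this agrees with \cite[7.21]{G1}, and with Definition \ref{relsph} over affine opens.

\begin{cor}
Under Setup \ref{geometry}, suppose that $\Ac$ is perfect over $\cA$, and let $F$ be restriction of scalars along $\cA\to\Ac$. Then $\Psi^{-1}\RcHom_\cA(\cI,-)\Psi$ is the twist around $\Psi^{-1}F$. If $\Ac$ is also $t$-relatively spherical, this twist is an autoequivalence of $\Db(\coh\cX)$.
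\end{cor}

\begin{proof}
As $\Ac$ and $\cI$ are perfect, $\RcHom_\cA(\Ac,-)$ and $\RcHom_\cA(\cI,-)$ preserve bounded coherent complexes. The proof of Lemma \ref{twist}, with sheaf Hom in place of Hom, shows that the latter is the twist around $F$. Conjugating by $\Psi$ gives the first assertion.

For the second, cover $\cY$ by affine opens over which $\Lc$ is perfect. Over each of them $M$ satisfies \Pt, by Theorem \ref{periodic}. In particular $\cI$ is perfect on both sides, as in the proof of Theorem \ref{main}, so $-\Lotimes_\cA\cI$ also preserves bounded coherent complexes. Its adjunction with $\RcHom_\cA(\cI,-)$ commutes with restriction to open sets \cite[Chapter 18]{KS}. By Proposition \ref{tilting}, the unit and counit are invertible over each member of the cover, and so they are invertible.
\end{proof}

\end{document}
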